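# Exact Hamming distance of image restoration using the Q-Ising spin glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Hamming distance of gray-scale image restoration by the infinite range Q-Ising spin glass, without the replica method and without perturbing the decoder. For every number of gray levels, and for all parameters outside a null set of phase coexistence, it converges in law to an explicit functional of a Ruelle probability cascade. The replica symmetric expression of Inoue and Carlucci, completed by a reaction term, is the special case in which the Parisi measure is a point mass. We characterize this case and prove that it never occurs near the maximum a posteriori limit. For three or more gray levels we also prove that every choice of hyper-parameters other than the Nishimori point costs a positive error per pixel, both in the infinite range model and on the square lattice.

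## I. Introduction

Bayesian image restoration estimates each pixel from its marginal in a spin system at finite temperature [1]. Nishimori and Wong [2] analyzed this procedure for binary images in the infinite range limit. Inoue and Carlucci [3] treated $Q$ gray levels and allowed noisy products of pixels to be transmitted as well, which adds a glassy term to the Hamiltonian. Their main result is a replica symmetric (RS) expression for the Hamming distance between the original image and the rounded posterior mean. Evaluating it for $Q=3,4$, they found the best decoding temperature to equal the source temperature.

The model is a rank-one matrix estimation problem with side information, and much has since been learned about such problems. When the decoder matches the source and the channel, the RS formula is a theorem [4]. For a mismatched decoder, general RS equations were derived heuristically in [5]. The true free energy is a Parisi formula, proved by Camilli, Contucci and Mingione [6] for Ising spins, by Guionnet, Ko, Krzakala and Zdeborová [7] for general spins, and by Chen and Issa [8] for general Mattis interactions. When the order parameters are unique, the large deviation principles of [7,8] give the error of one sample from the posterior.

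These results do not give the Hamming distance of [3]. Rounding is nonlinear, so the whole distribution of the local magnetizations is needed, and this involves arbitrarily many replicas. Such distributions were described for perturbed or generic mixed $p$-spin models by Panchenko [9] and by Auffinger and Jagannath [10]. A perturbation, however, may change the posterior mean even if it leaves the free energy unchanged. Recently Aronow and Lopatto [11] removed the perturbation for mixed even $p$-spin models with Ising spins and a deterministic field. Their setting has no planted signal and no multi-state spins.

Here we obtain the limit law of the Hamming distance for the decoder of [3] itself, including the phase with replica symmetry breaking. The method differs from the multi-replica bounds of [11]. We first show that the empirical distribution of the local fields concentrates. We then read off all the Ghirlanda–Guerra identities at pixels whose observed value is very low.

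Section II defines the model, gives the limit law and determines when replica symmetry holds. Section III shows that the optimal hyper-parameters are unique, and Sec. IV is a summary. The longer proofs are in the appendices.

## II. The infinite range Q-Ising spin glass model

Let $Q\ge2$. The original image $\xi\in\{1,\dots,Q\}^N$ is arbitrary, except that its histogram converges to a distribution $p$ as $N\to\infty$. This covers each phase of the source used in [3]. The receiver observes

$$\tau_i=\tau_0\xi_i+\tau\eta_i,\qquad J_{ij}=\frac{J_0}{N}\xi_i\xi_j+\frac{J}{\sqrt N}g_{ij}\quad(i<j),\tag{1}$$

where $\tau,J>0$ and the $\eta_i$ and $g_{ij}=g_{ji}$ are independent standard Gaussians. With the usual infinite range scaling, the decoder uses the measure $\mu\propto e^{-\mathcal H_{\rm eff}}$ on $\{1,\dots,Q\}^N$, where

$$\mathcal H_{\rm eff}=h\sum_i(\sigma_i-\tau_i)^2+\frac{\beta_d}{N}\sum_{i<j}(\sigma_i-\sigma_j)^2+\frac{\beta_J}{N}\sum_{i<j}(NJ_{ij}-\sigma_i\sigma_j)^2 .\tag{2}$$

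In this section $h,\beta_J>0$. We write $\langle\cdot\rangle$ for the average over independent replicas $\sigma^1,\sigma^2,\dots$ drawn from $\mu$, and $\Omega$ for rounding to the nearest integer. The Hamming distance is

$$D_{\rm H}=\frac1{2N}\sum_i\big[\xi_i-\Omega(\langle\sigma_i\rangle)\big]^2 .\tag{3}$$

Put $(u,v)=N^{-1}\sum_iu_iv_i$, $|u|^2=(u,u)$ and $R_{ll'}=(\sigma^l,\sigma^{l'})$. Define

$$y=(m,t,w)=\frac1N\sum_i(\sigma_i,\ \xi_i\sigma_i,\ \sigma_i^2),\qquad H_0=\frac1{\sqrt N}\sum_{i<j}g_{ij}\sigma_i\sigma_j ,$$

and set $\beta=2\beta_JJ$, $c=2h\tau$. Up to a constant,

$$-\mathcal H_{\rm eff}=\beta H_0+c\sum_i\eta_i\sigma_i+NG(y)+\frac{\beta_J}{N}\sum_i\Big(\frac{\sigma_i^4}2-J_0\xi_i^2\sigma_i^2\Big),\tag{4}$$

where

$$G(y)=\beta_dm^2+2h\tau_0t+\beta_JJ_0t^2-(h+\beta_d)w-\tfrac12\beta_Jw^2 .$$

### A. Static properties

Let $\lambda\in\mathbb R^3$, and let $\zeta$ be a probability measure on some interval $[0,\bar q]$. We write $\zeta(q)=\zeta([0,q])$ and use primes for derivatives in $x$. Let $\Phi_\zeta(q,x)$ solve the Parisi equation

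$$\partial_q\Phi_\zeta+\frac{\beta^2}2\big(\Phi_\zeta''+\zeta(q)\Phi_\zeta'^2\big)=0,\qquad \Phi_\zeta(\bar q,x)=\log\sum_{s=1}^Qe^{sx+(\lambda_3-\beta^2\bar q/2)s^2}.\tag{5}$$

Enlarging $\bar q$ does not change the solution. For independent $\xi\sim p$ and $\eta\sim\mathcal N(0,1)$, put $X_0=\lambda_1+\lambda_2\xi+c\eta$ and

$$\mathcal P(\lambda,\zeta)=\mathbb E\,\Phi_\zeta(0,X_0)+\frac{\beta^2}4\int q^2d\zeta,\qquad P(\lambda)=\inf_\zeta\mathcal P(\lambda,\zeta).\tag{6}$$

Let $I(y)=\sup_\lambda\{\lambda\cdot y-P(\lambda)\}$ and $\tilde G=G+\beta^2w^2/4$. By [8], the limiting logarithm of the partition function of (4), per pixel, is

$$F=\max_y\{\tilde G(y)-I(y)\}.\tag{7}$$

We call the parameters *regular* if the maximizer $y_*=(m_*,t_*,w_*)$ is unique. This is the uniqueness condition used in [7].

Almost all parameters are regular. Indeed, $(\beta,c,\beta_J,\beta_JJ_0,\beta_d,2h\tau_0,h+\beta_d)$ are smooth coordinates for the seven parameters in (1) and (2). In the last three coordinates, $F$ is a maximum of affine functions with slopes $(m^2,t,-w)$. It is therefore convex and differentiable almost everywhere. At a point of differentiability all maximizers have the same slope, and they coincide because $m\ge1$.

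From now on $\lambda=\nabla\tilde G(y_*)$, that is,

$$\lambda_1=2\beta_dm_*,\qquad\lambda_2=2h\tau_0+2\beta_JJ_0t_*,\qquad\lambda_3=-h-\beta_d-\beta_Jw_*+\tfrac12\beta^2w_* .\tag{8}$$

The functional $\mathcal P(\lambda,\cdot)$ has a unique minimizer $\zeta_*$, supported in $[0,Q^2]$ (Appendix A). We take $\bar q=Q^2$ and write $\Phi_*=\Phi_{\zeta_*}$.

Let $\mathcal R_\zeta$ be the Ruelle probability cascade with overlap distribution $\zeta$, a random probability measure on a Hilbert space [12, Ch. 2]. Let $z(\alpha)$ be an independent centered Gaussian field with covariance $\alpha\cdot\alpha'$. The standard representation of the solution of (5) is

$$\Phi_\zeta(0,x)=\mathbb E\log\int Z_\alpha(x)\,\mathcal R_\zeta(d\alpha),\qquad Z_\alpha(x)=\sum_{s=1}^Qe^{s(x+\beta z(\alpha))+(\lambda_3-\beta^2|\alpha|^2/2)s^2}.\tag{9}$$

Let $R=(R_{ll'})$ be the overlap array of an infinite sample from $\mathcal R_{\zeta_*}$, with the diagonal set to $\bar q$. Given $R$, let $W^1,W^2,\dots$ be Brownian motions with $\mathbb EW^l_qW^{l'}_{q'}=\min(q,q',R_{ll'})$. All of these are independent of $(\xi,\eta)$. As in [10], consider the branching diffusions

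$$dX^l_q=\beta^2\zeta_*(q)\Phi_*'(q,X^l_q)\,dq+\beta\,dW^l_q,\qquad X^l_0=X_0 ,\tag{10}$$

and define

$$B=\lim_{n\to\infty}\frac1n\sum_{l=1}^n\Phi_*'(\bar q,X^l_{\bar q}).\tag{11}$$

The limit exists almost surely by exchangeability.

**Theorem 1.** *At all regular parameters, the off-diagonal overlaps under $\mathbb E\langle\cdot\rangle$ converge in law to those of $R$. The random measure $N^{-1}\sum_i\delta_{(\xi_i,\langle\sigma_i\rangle)}$ converges in law to the conditional distribution of $(\xi,B)$ given $R$. Moreover,*

$$D_{\rm H}\ \xrightarrow{\ \rm law\ }\ \tfrac12\,\mathbb E\big[(\xi-\Omega(B))^2\,\big|\,R\big],\tag{12}$$

$$\lim_{N\to\infty}\mathbb E D_{\rm H}=\frac12\,\mathbb E\left[\xi-\Omega\!\left(\frac{\int Z_\alpha'(X_0)\,\mathcal R_{\zeta_*}(d\alpha)}{\int Z_\alpha(X_0)\,\mathcal R_{\zeta_*}(d\alpha)}\right)\right]^2 .\tag{13}$$

The proof is in Appendix B.

### B. Range of validity of replica symmetry

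Define

$$\mathcal B_V(U)=\frac{\sum_ss\,e^{Us-Vs^2}}{\sum_se^{Us-Vs^2}} .$$

Its derivative $\mathcal B_V'(U)$ is the variance of $s$ under the same weights. For a measure $\zeta$, let $\Gamma_\zeta(q)=\mathbb E\,\Phi_\zeta'(q,X_q)^2$, where $X$ solves (10) with $\zeta$ in place of $\zeta_*$.

**Theorem 2.** *The following hold at regular parameters.*

*(a) We have $\zeta_*=\delta_q$ if and only if $\int_q^r[\Gamma_{\delta_q}(q')-q']\,dq'\le0$ for all $r\ge0$. In that case $D_{\rm H}\to\frac12\mathbb E[\xi-\Omega(\mathcal B_V(U))]^2$ in probability, where, for a standard Gaussian $x$,*

$$\begin{aligned}U/2&=(\tau_0h+\beta_JJ_0t_*)\xi+\beta_dm_*+x\sqrt{\tau^2h^2+\beta_J^2J^2q},\\ V&=h+\beta_d+\beta_Jw_*-2\beta_J^2J^2(w_*-q).\end{aligned}\tag{14}$$

*With $\mathcal B=\mathcal B_V(U)$, one then has*

$$m_*=\mathbb E\mathcal B,\quad t_*=\mathbb E\xi\mathcal B,\quad q=\mathbb E\mathcal B^2,\quad w_*-q=\mathbb E\mathcal B',\quad \beta^2\,\mathbb E\mathcal B'^2\le1 .\tag{15}$$

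*(b) If $\beta_JJ(Q-1)^2<2$, then $\zeta_*$ is a point mass.*

*(c) Fix $p$, the channel and a ray $(h,\beta_d,\beta_J)=b\,(h^0,\beta_d^0,\beta_J^0)$ with $h^0,\beta_J^0>0$. At every regular point with $b$ large enough, $\zeta_*$ is not a point mass.*

*(d) The unrounded error $D_2=(2N)^{-1}\sum_i(\xi_i-\langle\sigma_i\rangle)^2$ satisfies $\operatorname{Var}D_2\to\frac1{12}\operatorname{Var}(\zeta_*)$. It is thus self-averaging exactly in case (a).*

The field $U$ is that of [3]. The last term of $V$ is the Onsager reaction term, familiar from [5], and it is absent from the formula in the arXiv version of [3]. The inequality in (15) is the de Almeida–Thouless condition [13]. The limit $b\to\infty$ in (c) is the maximum a posteriori (MAP) limit.

*Proof.* (a) By Appendix A, a measure $\zeta$ is optimal if and only if it is supported on the maximizers of $r\mapsto\int_0^r[\Gamma_\zeta(q')-q']dq'$. This is the stated criterion. Since $\Gamma_\zeta(0)\ge1$, it forces $q>0$, $\Gamma_{\delta_q}(q)=q$ and $\Gamma_{\delta_q}'(q)=\beta^2\mathbb E\mathcal B'^2\le1$. The cascade $\mathcal R_{\delta_q}$ is a single vector of squared norm $q$, so (8), (9) and Theorem 1 give (14). The remaining identities in (15) follow from $y\to y_*$ and the one-pixel law (B4).

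(b) By Appendix A, $\Gamma_{\zeta_*}'\le\beta^2(Q-1)^4/16<1$. The function maximized above is then strictly concave, so it has only one maximizer.

(c) Suppose that $\zeta_*=\delta_q$, and let $C$ denote constants independent of $b\ge1$. Given $\xi$, the field $U$ is Gaussian with mean $O(b)$ and standard deviation between $b/C$ and $Cb$. Since $\int\mathcal B_V'\,dU=Q-1$, we have $w_*-q=\mathbb E\mathcal B'\le C/b$. Hence $|V|\le Cb$.

The interval on which $5/4\le\mathcal B_V\le7/4$ lies in $|U|\le C(1+|V|)$, where the density of $U$ is at least $1/(Cb)$. On this interval $\mathcal B_V'\ge3/16$, because $s$ takes integer values, and $\mathcal B'_V$ integrates to $1/2$. Therefore $\beta^2\mathbb E\mathcal B'^2\ge b/C$, which contradicts (15) for large $b$.

(d) We have $2D_2=|\xi|^2-2\langle t\rangle+\langle R_{12}\rangle$ and $\langle t\rangle\to t_*$. The identities (B2) give $\mathbb ER_{12}R_{34}=\frac23(\int q\,d\zeta_*)^2+\frac13\int q^2d\zeta_*$. So $\operatorname{Var}\langle R_{12}\rangle\to\frac13\operatorname{Var}(\zeta_*)$, as in the Ising case [11]. ∎

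## III. Optimal hyper-parameters

We now draw $\xi$ from a Q-Ising source and set $\tau_0=J_0=1$. Hats denote the Nishimori point, at which $\mu$ is the true posterior. The non-strict inequality $\mathbb ED_{\rm H}\ge\mathbb E\hat D_{\rm H}$ is classical [1,2]. Equality can hold elsewhere as $N\to\infty$: without the glassy term, a whole line of optimal hyper-parameters was found for $Q=2$ in [2] and for $Q=3$ in [3]. We show that for $Q\ge3$ there is no such line once the products are transmitted, and none on the square lattice.

Both proofs start from the same estimate. Put $M=\langle\sigma_1\rangle$. All pixels are equivalent, and $\hat M$ is the conditional mean of $\xi_1$ given the data. Hence

$$\begin{aligned}\mathbb ED_{\rm H}-\mathbb E\hat D_{\rm H}&=\tfrac12\mathbb E\big[(\hat M-\Omega(M))^2-(\hat M-\Omega(\hat M))^2\big]\\&\ge\mathbb E\big[\,|\hat M-\tfrac32|\,;\ M\text{ and }\hat M\text{ lie on opposite sides of }\tfrac32\big].\end{aligned}\tag{16}$$

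We write $U_0(V)$ for the solution of $\mathcal B_V(U)=3/2$.

### A. The infinite range model

**Theorem 3.** *Let $Q\ge3$, and let $\xi$ have law proportional to $\exp[-(\beta_s/N)\sum_{i<j}(\xi_i-\xi_j)^2]$. If $h>0$, $\beta_J\ge0$ and*

$$(h,\beta_d,\beta_J)\ne\Big(\frac1{2\tau^2},\ \beta_s,\ \frac1{2J^2}\Big),$$

*then $\liminf_N(\mathbb ED_{\rm H}-\mathbb E\hat D_{\rm H})>0$.*

No regularity is assumed here. The proof is in Appendix C.

### B. Two dimensional pictures

Consider the periodic $L\times L$ lattice with $L\ge3$, where only the $\tau_i$ are transmitted. Both the source and the decoder have nearest neighbor interactions:

$$P_s(\xi)\propto e^{-\beta_s\sum_{i\sim j}(\xi_i-\xi_j)^2},\qquad\mathcal H_{\rm eff}=h\sum_i(\sigma_i-\tau_i)^2+\beta_d\sum_{i\sim j}(\sigma_i-\sigma_j)^2 .$$

**Theorem 4.** *Let $Q\ge3$, $h>0$ and $\beta_d,\beta_s\ge0$. If $(h,\beta_d)\ne(1/2\tau^2,\beta_s)$, then $\inf_L(\mathbb ED_{\rm H}-\mathbb E\hat D_{\rm H})>0$.*

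*Proof.* Let the data at the four neighbors of pixel 1 all tend to $-\infty$, or all to $+\infty$. These four spins then freeze at $a=1$ or $a=Q$ respectively, uniformly in $L$ and in the other data. Thus $M\to\mathcal B_V(2h\tau_1+8\beta_da)$ with $V=h+4\beta_d$. This limit crosses $3/2$ at

$$\tau_1=\frac{U_0(V)-8\beta_da}{2h}.$$

Suppose that the two decoders have different thresholds for one value of $a$. Confine $\tau_1$ to a closed interval strictly between them, and confine the four neighboring data beyond a large constant. This event has probability bounded below uniformly in $L$, so (16) proves the claim.

Otherwise the thresholds agree for both values of $a$. Then $\beta_d/h=\beta_s/\hat h$, and hence $U_0(V)/V=U_0(\hat V)/\hat V=:r$. The equation for $U_0$ reads

$$\sum_{s=2}^Q(2s-3)\,e^{V(s-1)(r-s-1)}=1 .$$

For $Q\ge3$ the term $s=2$ is smaller than 1, so $r<3$. The left side is then strictly decreasing in $V$. Therefore $V=\hat V$, and the decoder is at the Nishimori point. ∎

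## IV. Summary and discussions

We have found the limit law of the Hamming distance of the Q-Ising decoder at all regular parameters. When the glassy term is weak, it reduces to the expression of [3] with a reaction term. At low decoding temperature replica symmetry is always broken, and the general expression (12) applies. For $Q\ge3$, the Nishimori point is the only asymptotically optimal choice in both models of Sec. III.

Theorem 1 leaves out the points of phase coexistence, where (7) has several maximizers. Our results are also purely static, and we have not extended the dynamical equations of [3] to $\beta_J\neq0$.

## Appendix A: Variational principle for the Parisi measure

We adapt the arguments of Auffinger and Chen and of Jagannath and Tobasco [14] to the terminal condition in (5). Applying (9) on $[q,\bar q]$ expresses $\Phi_\zeta'$ and $\Phi_\zeta''$ as an averaged mean and variance of $s$. Hence

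$$1<\Phi_\zeta'<Q,\qquad0<\Phi_\zeta''\le(Q-1)^2/4 .$$

By Itô's formula,

$$\Phi_\zeta(0,x)=\max_u\mathbb E\Big[\Phi\Big(\bar q,\ x+\beta^2\!\int_0^{\bar q}\!\zeta(q)u_q\,dq+\beta W_{\bar q}\Big)-\frac{\beta^2}2\int_0^{\bar q}\!\zeta(q)u_q^2\,dq\Big],\tag{A1}$$

where the maximum is over adapted processes with $|u|\le Q$. It is attained by the martingale $u_q=\Phi_\zeta'(q,X_q)$, which satisfies $du=\beta\Phi_\zeta''dW$. In particular $\Gamma_\zeta'=\beta^2\mathbb E\Phi_\zeta''^2$.

Let $\zeta$ be the midpoint of $\zeta_0\neq\zeta_1$, and use its optimal $u$ in (A1) for both $\zeta_0$ and $\zeta_1$. The terminal function is strictly convex. We therefore obtain a strict midpoint inequality unless $\int[\zeta_0(q)-\zeta_1(q)]u_q\,dq$ vanishes almost surely. The variance of this integral is

$$\beta^2\int_0^{\bar q}\Big(\int_q^{\bar q}[\zeta_0(r)-\zeta_1(r)]dr\Big)^2\,\mathbb E\Phi_\zeta''(q,X_q)^2\,dq>0 .$$

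So $\mathcal P(\lambda,\cdot)$ is strictly convex.

Differentiating (A1) at the optimal control, we find that the derivative of $\mathcal P$ at $\zeta$ in the direction of another measure $\zeta_1$ is

$$-\frac{\beta^2}2\int A_\zeta\,d(\zeta_1-\zeta),\qquad A_\zeta(r)=\int_0^r[\Gamma_\zeta(q)-q]\,dq .$$

Since $A_\zeta$ decreases beyond $Q^2$, moving all the mass above $Q^2$ down to $Q^2$ lowers $\mathcal P$. By compactness and continuity a minimizer exists on $[0,Q^2]$, and it is unique. By convexity, $\zeta$ is the minimizer exactly when it is supported on the maximizers of $A_\zeta$.

## Appendix B: Derivation of the limit law

### 1. Known results

**(i) The Parisi formula [8].** Let $G_1$ be continuous and let $\chi(\xi,\eta)$ be Lipschitz in $\eta$. Then, in probability,

$$\frac1N\log\sum_\sigma e^{\beta H_0-N\beta^2w^2/4+\sum_i\chi(\xi_i,\eta_i)\sigma_i+NG_1(y)}\to\max_y\{G_1(y)-I(y)\},\tag{B1}$$

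where $\chi$ replaces $c\eta$ in (6). For $G_1=\lambda\cdot y$ the limit is the convex function $P(\lambda)$.

Reference [8] assumes independent pixels and bounded $\chi$, and includes diagonal couplings. The form (B1) follows from it for three reasons. The law of the left side depends only on the histogram of $\xi$. Changing $o(N)$ pixels or dropping the diagonal changes it by $o(1)$. Truncating $\eta$ at a high level changes it by an arbitrarily small amount.

**(ii) The Ghirlanda–Guerra (GG) identities [12, Ch. 2; 15].** Suppose that a limiting overlap array satisfies

$$n\,\mathbb Ef\psi(R_{1,n+1})=\mathbb Ef\,\mathbb E\psi(R_{12})+\sum_{l=2}^n\mathbb Ef\psi(R_{1l})\tag{B2}$$

for all $n$, all continuous $\psi$, and all continuous functions $f$ of the overlaps of $n$ replicas. Then its off-diagonal part is the array of $\mathcal R_\zeta$, where $\zeta$ is the law of $R_{12}$. The law of this array is weakly continuous in $\zeta$.

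**(iii) Perturbation [12, Sec. 3.2].** With new independent standard Gaussians $g'$, let

$$K(\sigma)=N^{1/3}\sum_{k\ge1}2^{-k}\theta_k(Q^2N)^{-k/2}\sum_{i_1,\dots,i_k}g'_{i_1\cdots i_k}\sigma_{i_1}\cdots\sigma_{i_k},\qquad\theta_k\in[0,3].$$

Add $K$ to the exponent of a Gibbs measure. Suppose that, uniformly in $\theta$, the logarithm of the partition function has fluctuations $O(\sqrt N)$ and the self-overlap converges to a constant. Then $\theta=\theta^N$ can be chosen so that (B2) holds in the limit.

### 2. Concentration of the macroscopic quantities

**Lemma 1.** *Let $\tilde\mu$ be random probability measures with $\max_\sigma|\log(\tilde\mu/\mu)|=o(N)$ in probability, and let $\chi$ be as in (i). Under $\mathbb E\tilde\mu$, in probability and in mean,*

$$y\to y_*,\qquad\frac1N\sum_i\chi(\xi_i,\eta_i)\sigma_i\to\mathbb E\,\chi(\xi,\eta)\Phi_*'(0,X_0),\qquad\frac{H_0}N\to\frac\beta2\Big(w_*^2-\int q^2d\zeta_*\Big).$$

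*Proof.* We show that each fixed deviation has exponentially small $\mu$-measure, with probability tending to one. This property passes to $\tilde\mu$. Convergence in mean follows because the maxima of the three quantities over $\sigma$ are bounded in $L^2$.

For $y$, add to $\tilde G$ a continuous function that vanishes for $|y-y_*|\le\delta/2$ and rises to a constant $\kappa>0$ for $|y-y_*|\ge\delta$. By regularity the limit (B1) is unchanged if $\kappa$ is small. Hence $\mu(|y-y_*|\ge\delta)\le e^{-\kappa N+o(N)}$.

Since $y_*$ maximizes $\tilde G-I$ and $I$ is convex, $\lambda=\nabla\tilde G(y_*)$ is a subgradient of $I$ at $y_*$. Thus $F=\tilde G(y_*)-\lambda\cdot y_*+P(\lambda)$. Let $\mu_{\rm lin}$ be the Gibbs measure in (B1) with field $c\eta$ and $G_1=\lambda\cdot y$. It follows that

$$\mu(\sigma)\le\mu_{\rm lin}(\sigma)\,e^{CN|y-y_*|^2+o(N)} .$$

As $\delta$ is arbitrary, it suffices to prove the other two exponential bounds for $\mu_{\rm lin}$.

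For $O=N^{-1}\sum_i\chi\sigma_i$, apply (B1) with field $c\eta+u\chi$ and take $\zeta_*$ as a trial measure. With $O_*=\mathbb E\chi\Phi'_*(0,X_0)$, this gives

$$N^{-1}\log\langle e^{uNO}\rangle_{\rm lin}\le uO_*+Cu^2+o(1)\tag{B3}$$

for small $u$ of either sign.

For $O=H_0/N-\beta w^2/2$, replace $\beta$ by $\beta+u$. Take as trial measure the image of $\zeta_*$ under $q\mapsto q\beta^2/(\beta+u)^2$. The first term of (6) is unchanged, and the second becomes $\frac14\beta^4(\beta+u)^{-2}\int q^2d\zeta_*$. So (B3) holds with $O_*=-\frac\beta2\int q^2d\zeta_*$. Markov's inequality completes the proof. ∎

### 3. Cavity representation

Fix a gray level $a$ with $p(a)>0$. Let $\psi$ and $\varphi$ be bounded functions with bounded first and second derivatives. Define the local fields and their empirical average by

$$z_i(\sigma)=\frac1{\sqrt N}\sum_{j\ne i}g_{ij}\sigma_j,\qquad \mathcal L(\sigma)=\frac1N\sum_{i:\,\xi_i=a}\psi(\eta_i)\varphi(z_i(\sigma)).$$

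An *unperturbed system* is the Gibbs measure (4) with a bounded number of pixels deleted. A deleted pixel has $\sigma_i=0$ and is omitted from $\mathcal L$. A *perturbed system* has in addition the terms $\varepsilon_NN\mathcal L+K$ in the exponent, where $\varepsilon_N=N^{-1/12}$.

Since $\mathbb E\max|K|=O(N^{5/6})$, Lemma 1 applies to all these systems after filling the deleted pixels with uniform spins. Their log partition functions are $O(\sqrt N)$-Lipschitz in the Gaussian variables, so (iii) applies too.

Let $\tilde\mu$ be one of these systems, and let $\mu'$ be obtained from it by deleting a further bounded set $A$. Put $x_i=\lambda_1+\lambda_2\xi_i+c\eta_i$ and $\gamma=\lambda_3-\beta^2w_*/2$.

**Lemma 2.** *The expected total variation distance between $\tilde\mu$ and the probability measure proportional to*

$$\mu'(\sigma)\prod_{i\in A}e^{s_i(x_i+\beta z_i(\sigma))+\gamma s_i^2}$$

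*tends to zero. Here $s_i$ is the spin at $i\in A$.*

*Proof.* Call the product $\Pi$. The exact weight is $\mu'\Pi e^{\Delta}$, where $\Delta$ collects the following terms.

- Couplings inside $A$ and deterministic remainders, of order $N^{-1/2}$.
- The bounded term $[\nabla G(y)-\nabla G(y_*)]\cdot\sum_{i\in A}(s_i,\xi_is_i,s_i^2)$, which tends to zero under $\mathbb E\mu'$ by Lemma 1.
- The increment of $K$. It is Gaussian, independent of $\mu'$, and has variance $O(N^{-1/3})$.
- The increment of $\varepsilon_NN\mathcal L$. By Taylor's formula, given $\sigma$ and the disorder of $\mu'$, it is a Gaussian of variance $O(\varepsilon_N^2)$ plus $O\big(\varepsilon_N(1+N^{-1}\sum_{i\in A,j}g_{ij}^2)\big)$.

Hence $\mathbb E\langle|e^\Delta-1|^4\rangle'\to0$ for each value of $s$. With sums over $s$ included in the brackets, the distance is at most

$$\frac{2\langle\Pi|e^\Delta-1|\rangle'}{\langle\Pi\rangle'}\le2\langle\Pi|e^\Delta-1|\rangle'\langle\Pi^{-1}\rangle' .$$

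All moments of $\Pi^{\pm1}$ are bounded, so Hölder's inequality finishes the proof. ∎

The fields $z_i$ with $i\in A$ are independent of each other and of $\mu'$, and have covariance $(\sigma,\sigma')$. Replica averages under the measure of Lemma 2 are therefore continuous functionals of the law of the overlap array of $\mu'$. To see this, one truncates the fields and approximates the reciprocal of the normalization by polynomials [12, Theorem 1.3].

Suppose that the array of $\mu'$ converges to that of $\mathcal R_\zeta$. Its diagonal converges to $w_*$. In the limit, $z_i(\sigma)$ becomes $z_i(\alpha)$ plus an independent Gaussian of variance $w_*-|\alpha|^2$. The joint law of spins, fields and overlaps thus has a limit determined by $\zeta$. After the extra Gaussians are integrated out, the replicas $(\alpha,s)$ are samples from the measure proportional to

$$\mathcal R_\zeta(d\alpha)\prod_{i\in A}e^{s_i(x_i+\beta z_i(\alpha))+(\lambda_3-\beta^2|\alpha|^2/2)s_i^2}.\tag{B4}$$

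**Lemma 3.** *Let $\mu'$ be obtained from a perturbed or unperturbed system by deleting one pixel of level $a$. If all limits of its overlap array satisfy (B2), then the array converges to that of $\mathcal R_{\zeta_*}$.*

*Proof.* By (ii), every subsequential limit is the array of some $\mathcal R_\zeta$. Call the deleted pixel 1, and let $\chi$ be bounded and Lipschitz. We compute the limit of $\mathbb E\chi(\eta_1)\langle\sigma_1\rangle$ in two ways: from (B4) and (9), and from Lemma 1 with the symmetry between pixels of level $a$. This gives

$$\mathbb E\chi(\eta)\Phi_\zeta'(0,\lambda_1+\lambda_2a+c\eta)=\mathbb E\chi(\eta)\Phi_*'(0,\lambda_1+\lambda_2a+c\eta).$$

Since $c>0$ and $\chi$ is arbitrary, $\Phi_\zeta(0,\cdot)-\Phi_*(0,\cdot)$ is a constant $d$.

As $x\to-\infty$ or $x\to+\infty$, only the term $s=1$ or $s=Q$ survives in (9). Solving (5) with this single term, we get

$$\Phi_\zeta(0,x)-sx\to s^2\Big(\lambda_3-\frac{\beta^2}2\int q\,d\zeta\Big).$$

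Comparing the two limits gives $d=Q^2d$, so $d=0$.

Next, Gaussian integration by parts yields

$$N^{-1}\mathbb E\langle H_0\rangle'=\tfrac\beta2\mathbb E\langle w^2-R_{12}^2\rangle'+O(\varepsilon_N).$$

Lemma 1 then gives $\int q^2d\zeta=\int q^2d\zeta_*$. Thus $\mathcal P(\lambda,\zeta)=\mathcal P(\lambda,\zeta_*)$, and $\zeta=\zeta_*$ by uniqueness. ∎

### 4. Concentration of the local fields

**Lemma 4.** *In every unperturbed system, $\mathcal L$ converges in probability to a constant.*

*Proof.* Consider the corresponding perturbed system and a pixel 1 of level $a$. Choose $\theta^N$ by (iii) for the system with this pixel deleted. By symmetry and Lemmas 2 and 3,

$$\mathbb E\langle\mathcal L\rangle_{\rm pert}=p(a)\,\mathbb E\langle\psi(\eta_1)\varphi(z_1)\rangle_{\rm pert}+o(1)\to\mathcal L_* .$$

The limit law of $(\eta_1,z_1)$ is determined by $\zeta_*$ and does not depend on the perturbation. Hence $\mathcal L_*$ is linear in $\varphi$.

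By Jensen's inequality,

$$N^{-1}\mathbb E\log\langle e^{\varepsilon_NN\mathcal L}\rangle_K\le\varepsilon_N\mathbb E\langle\mathcal L\rangle_{\rm pert},$$

where $\langle\cdot\rangle_K$ includes only the perturbation $K$. Removing $K$ changes the left side by $O(N^{-1/6})$. Removing the expectation changes it by $O(N^{-1/2})$ in probability. Both errors are $o(\varepsilon_N)$, so in the unperturbed system

$$\log\langle e^{\varepsilon_NN\mathcal L}\rangle\le\varepsilon_NN(\mathcal L_*+o(1))$$

in probability. By Markov's inequality, the event $\mathcal L\ge\mathcal L_*+\delta$ has vanishing probability for every $\delta>0$. The same argument with $-\varphi$ gives the lower bound. ∎

### 5. The GG identities from one dark pixel

**Lemma 5.** *Every limiting overlap array of an unperturbed system satisfies (B2).*

*Proof.* Pass to a subsequence along which the array converges. Delete a pixel 1 of level $a$ to obtain $\mu'$, and write $z=z_1$ and $z^l=z(\sigma^l)$. For real $x$, let $\langle\cdot\rangle_x$ be the average with weights

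$$\mu'(\sigma)\sum_se^{s(x+\beta z(\sigma))+\gamma s^2}.$$

Take $f$ as in (B2), and let $f_N$ be its mean in the system before the deletion. Set

$$d_N(x)=\mathbb E\langle f\varphi(z^1)\rangle_x-f_N\,\mathbb E\langle\varphi(z^1)\rangle_x .$$

By Lemma 4, $\mathbb E\langle f\mathcal L(\sigma^1)\rangle-f_N\mathbb E\langle\mathcal L\rangle\to0$. By symmetry and Lemma 2, this means that $\mathbb E\psi(\eta)d_N(\lambda_1+\lambda_2a+c\eta)\to0$ for every $\psi$. The functions $d_N$ are uniformly bounded and uniformly Lipschitz. Hence $d_N(x)\to0$ for every $x$.

We now expand around $x=-\infty$. There the pixel is pinned at $s=1$, and the average $\langle\cdot\rangle_\circ$ has weights $\mu'e^{\beta z}$. The exponential moments of $z$ are bounded, because

$$\mathbb E\langle e^{bz}\rangle_\circ\le\mathbb E\langle e^{(b+\beta)z}\rangle'\langle e^{-\beta z}\rangle'\le C_b .$$

The average $\langle\cdot\rangle_x$ is $\langle\cdot\rangle_\circ$ reweighted by $1+e^{x+3\gamma}e^{\beta z}+\cdots\ge1$. So for a bounded function $\Psi$ of $n$ replicas, uniformly in $N$ and $x\le0$,

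$$\mathbb E\langle\Psi\rangle_x=\mathbb E\langle\Psi\rangle_\circ+e^{x+3\gamma}\,\mathbb E\Big\langle\Psi\Big(\sum_{l=1}^ne^{\beta z^l}-ne^{\beta z^{n+1}}\Big)\Big\rangle_\circ+O(e^{2x}).$$

The first two coefficients of $d_N$ must therefore both tend to zero. The first, with $\varphi=1$, shows that the pinned measure has the same limiting array as the original system. The second gives

$$\mathbb E\Big\langle f\varphi(z^1)\Big(\sum_{l=1}^ne^{\beta z^l}-ne^{\beta z^{n+1}}\Big)\Big\rangle_\circ-f_N\,\mathbb E\big\langle\varphi(z^1)(e^{\beta z^1}-e^{\beta z^2})\big\rangle_\circ\to0 .\tag{B5}$$

It remains to find the law of the fields under the pinned measure. This step is a direct form of the stability property in [16]. Put $c_N^2=c^2+\beta^2/N$ and rotate each pair $(\eta_j,g_{1j})$:

$$\tilde\eta_j=\frac{c\eta_j+\beta g_{1j}/\sqrt N}{c_N},\qquad\tilde g_j=\frac{cg_{1j}-\beta\eta_j/\sqrt N}{c_N}.$$

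The pinned measure depends on the pair only through $\tilde\eta_j$, so it is independent of $\tilde g$. Also,

$$z(\sigma)=\frac c{c_N\sqrt N}\sum_j\tilde g_j\sigma_j+\frac\beta{c_N}(\tilde\eta,\sigma).$$

Lemma 1 applies to the pinned measure, and $|\tilde\eta-\eta|\to0$, so the last term converges to a constant $\kappa$. In the limit, given the overlaps, $(z^l)$ is therefore Gaussian with mean $\kappa$ and covariance $R_{ll'}$, where $R_{ll}=w_*$.

Take $\varphi(z)=e^{iuz}$ in (B5), using its real and imaginary parts. The conditional mean of $e^{iuz^1+\beta z^l}$ is

$$e^{(iu+\beta)\kappa+(\beta^2-u^2)w_*/2}\;e^{iu\beta R_{1l}} .$$

The prefactor is a nonzero constant, and the terms with $l=1$ cancel. What remains is (B2) for the test function $q\mapsto e^{iu\beta q}$. Since $u$ is arbitrary and $\beta>0$, the lemma follows. ∎

### 6. Proof of Theorem 1

Let $A$ consist of $k$ pixels whose levels have positive weight under $p$. Pixels of other levels form a vanishing fraction and can be ignored. By Lemmas 3 and 5, the array of the system with $A$ deleted converges to that of $\mathcal R_{\zeta_*}$. The spins in $A$ are thus described by (B4) with $\zeta=\zeta_*$.

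We rewrite (B4) as in [9,10]. First let $\zeta$ have finitely many atoms $q_0<\dots<q_r$. We use the Bolthausen–Sznitman invariance [17; 12, Ch. 4]. It says that after reweighting by the product of the $k$ factors $Z_\alpha(x_i)$ and relabeling the tree, the weights have their original law and are independent of the fields. Along an edge from $q_j$ to $q_{j+1}$, the Gaussian transition of the fields from $(X_i)$ to $(X_i')$ acquires the density

$$\prod_{i\in A}\exp\big\{\zeta(q_j)[\Phi_\zeta(q_{j+1},X_i')-\Phi_\zeta(q_j,X_i)]\big\}.$$

This density factorizes over $i$. By Girsanov's formula, each factor produces the transition law of (10).

The overlaps therefore still have the law of the cascade. Given the overlaps, different pixels are independent, and the spins $s^l_i$ are drawn with conditional means $\Phi_\zeta'(\bar q,X^l_{\bar q})$ from a separate copy of (10) for each $i$.

Both descriptions are weakly continuous in $\zeta$. For (B4) this follows from (ii) and the continuity noted after Lemma 2. For (10) it follows from Gronwall's inequality, since $\Phi'_\zeta$ is uniformly Lipschitz in $x$ and continuous in $\zeta$. The two descriptions thus agree for $\zeta_*$ as well. In particular, the overlaps under $\mu$ converge to $R$.

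Writing the powers of $\langle\sigma_i\rangle$ with disjoint groups of replicas and using (11), we obtain

$$\mathbb E\prod_{i\in A}\langle\sigma_i\rangle^{n_i}\to\mathbb E\prod_{i\in A}\mathbb E[B^{n_i}\mid R,\ \xi=\xi_i].$$

Averaged over $A$, these are the joint moments of the empirical measure tested against polynomials, up to $O(1/N)$. The state space is compact, so the empirical measure converges in law as claimed.

For $k=1$ the same identity shows that $(\xi,B)$ has the joint law of $\xi$ and the ratio in (13). This ratio is strictly increasing in $X_0$, which has a density. Hence $B$ has no atoms, and the discontinuities of $\Omega$ almost surely carry no limiting mass. Equations (12) and (13) follow. ∎

## Appendix C: Derivation of the strict optimality

We prove Theorem 3. Suppose that the left side of (16) tends to zero along a subsequence. All limits below are along this subsequence, and $o(1)$ is meant in probability.

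Delete pixel 1 from both decoders and write $z=z_1$. Expanding (4) gives $M=b(\eta_1)+O(1/N)$, where

$$b(\eta)=\frac{\sum_ssZ_se^{sc\eta}}{\sum_sZ_se^{sc\eta}},\qquad Z_s=\big\langle e^{s\beta z(\sigma)+\nabla G(y)\cdot(s,\xi_1s,s^2)}\big\rangle' .$$

The $Z_s$ are independent of $\eta_1$, and the $\log Z_s$ are tight. The marginal of $\mu$ on the other pixels has a density with respect to $\mu'$. As in Lemma 2, all positive and negative moments of this density under $\mathbb E\mu'$ are bounded.

Let $\bar\sigma=\langle\sigma\rangle'$. We call $\mu'$ *pure* if $\sup_{|u|\le1}\langle(\sigma-\bar\sigma,u)^2\rangle'\to0$. In that case, for fixed $\theta$,

$$\langle e^{\theta z(\sigma)-\theta^2|\sigma|^2/2}\rangle'-e^{\theta z(\bar\sigma)-\theta^2|\bar\sigma|^2/2}\to0 .$$

Indeed, the conditional second moment of this difference is $\langle e^{\theta^2R_{12}}\rangle'-2\langle e^{\theta^2(\sigma,\bar\sigma)}\rangle'+e^{\theta^2|\bar\sigma|^2}$, which tends to zero. The quantities $m$ and $t$ are linear in $\sigma$, so they may be replaced by their means under a pure $\mu'$. If also $\beta^2=2\beta_J$, we obtain

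$$Z_s=e^{s(\beta z(\bar\sigma)+\kappa)-Vs^2}+o(1),\qquad V=h+\beta_d+\beta_J|\bar\sigma|^2,\tag{C1}$$

where $\kappa$ is bounded and independent of $\eta_1$ and of the $g_{1j}$.

**Step 1: the Nishimori decoder is pure.** Integration by parts at the Nishimori point gives

$$\mathbb E\big[\langle t^2\rangle-\langle t\rangle^2\big]=\frac1{\hat cN}\,\mathbb E\sum_i\xi_i\eta_i\langle t\rangle=O(N^{-1/2}).$$

By Bayes' rule, $\xi$ may be replaced by a replica, so $\mathbb E\langle(R_{13}-R_{23})^2\rangle\to0$. The density bounds transfer this to $\hat\mu'$. If $\mathcal C$ is the covariance operator of $\hat\mu'$, then $\langle(R_{13}-R_{23})^2\rangle'\ge2\operatorname{tr}\mathcal C^2$. So $\hat\mu'$ is pure. Since $\hat\beta^2=2\hat\beta_J$, formula (C1) holds for it. We write $\hat\sigma$ for its mean.

**Step 2: the thresholds agree.** By (C1), $\hat b$ asymptotically crosses $3/2$ at

$$\eta^0=\big[U_0(\hat V)-\hat\kappa-\hat\beta z(\hat\sigma)\big]/\hat c .$$

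We claim that $b(\eta^0)\to3/2$. Suppose that $b(\eta^0)\le3/2-\epsilon$ with probability at least $\epsilon$ along a further subsequence. The function $b$ has a deterministic Lipschitz constant. For small $\delta$, the additional event $\eta_1\in[\eta^0+\delta,\eta^0+2\delta]$ thus gives $M<3/2$ and $\hat M\ge3/2+\delta'-o(1)$ for some $\delta'>0$.

The joint event has probability bounded below, because $\eta^0$ is tight and $\eta_1$ is independent of $(\eta^0,b)$. This contradicts (16). The case $b(\eta^0)\ge3/2+\epsilon$ is symmetric.

**Step 3: the other decoder is pure.** Put $v=\beta\sigma-(c\hat\beta/\hat c)\hat\sigma$. Step 2 says that

$$Y=\sum_s(s-\tfrac32)\big\langle a_s(\sigma)e^{sz(v)}\big\rangle'\to0 ,$$

where the coefficients $a_s$ lie between two positive constants and do not depend on the $g_{1j}$. The convergence also holds in $L^2$, since $Y$ has bounded moments.

Multiply $Y$ by $e^{-|u|^2/2}\cosh z(u)$ and integrate over the $g_{1j}$. By the Cauchy–Schwarz inequality, for each fixed $\theta$,

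$$\sup_{|u|\le\theta}\Big|\sum_s(s-\tfrac32)\big\langle a_se^{s^2|v|^2/2}\cosh\big(s(v,u)\big)\big\rangle'\Big|\to0 .$$

Only the term $s=1$ is negative. Let $T=\langle\cosh(v,u)\rangle'\ge1$. Since $\cosh2x\ge\cosh^2x$, we get

$$T^2\le\big\langle\cosh\big(2(v,u)\big)\big\rangle'\le CT+o(1),$$

with $C$ independent of $\theta$. Thus $T\le C+o(1)$, and so $\sup_{|u|\le1}\langle(v,u)^2\rangle'\le2C/\theta^2+o(1)$. As $\theta$ is arbitrary,

$$\sup_{|u|\le1}\langle(v,u)^2\rangle'\to0 .\tag{C2}$$

This is impossible if $\beta=0$, because every coordinate of $\hat\sigma$ is at least 1. So $\beta>0$, the measure $\mu'$ is pure, and $|\bar\sigma-\rho\hat\sigma|\to0$ with $\rho=c\hat\beta/(\hat c\beta)$.

**Step 4: the hyper-parameters agree.** By purity, the density bounds and the Cauchy–Schwarz inequality, restoring pixel 1 moves the mean of either decoder by $o(1)$ in the norm $|\cdot|$. Exchangeability of the pixels then gives $\mathbb E(M-\rho\hat M)^2\to0$.

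Take a limit in law of $(Z_s,\hat Z_s)$. Since $\eta_1$ is independent of these variables, the limit satisfies $b(\eta)=\rho\,\hat b(\eta)$ for all $\eta$, almost surely. Letting $\eta\to-\infty$ gives $\rho=1$. The next order, $b(\eta)-1\sim(Z_2/Z_1)e^{c\eta}$, gives $c=\hat c$. Hence $h=\hat h$ and $\beta_J=\hat\beta_J$.

Integrating $b=\hat b$ now gives $Z_s/Z_1=\hat Z_s/\hat Z_1$ for all $s$. Formula (C1) applies to both decoders, and $|\bar\sigma-\hat\sigma|\to0$. Since $Q\ge3$, we can compare the ratios $Z_1Z_3/Z_2^2=e^{-2V}+o(1)$. This yields $\beta_d=\beta_s$, so the decoder is at the Nishimori point. ∎

## References

[1] J. Marroquin, S. Mitter and T. Poggio, J. Am. Stat. Assoc. **82**, 76 (1987).

[2] H. Nishimori and K. Y. M. Wong, Phys. Rev. E **60**, 132 (1999).

[3] J. Inoue and D. M. Carlucci, arXiv:cond-mat/0006389 (2000).

[4] M. Lelarge and L. Miolane, Probab. Theory Relat. Fields **173**, 859 (2019).

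[5] T. Lesieur, F. Krzakala and L. Zdeborová, J. Stat. Mech. 073403 (2017).

[6] F. Camilli, P. Contucci and E. Mingione, SciPost Phys. **12**, 125 (2022).

[7] A. Guionnet, J. Ko, F. Krzakala and L. Zdeborová, arXiv:2306.09283 (2023).

[8] H.-B. Chen and V. Issa, arXiv:2603.12033 (2026).

[9] D. Panchenko, arXiv:1005.2720 (2010).

[10] A. Auffinger and A. Jagannath, arXiv:1802.07291 (2018).

[11] P. M. Aronow and P. Lopatto, arXiv:2609.17442 (2026).

[12] D. Panchenko, *The Sherrington–Kirkpatrick Model* (Springer, New York, 2013).

[13] J. R. L. de Almeida and D. J. Thouless, J. Phys. A **11**, 983 (1978).

[14] A. Auffinger and W.-K. Chen, Commun. Math. Phys. **335**, 1429 (2015); A. Jagannath and I. Tobasco, Proc. Am. Math. Soc. **144**, 3135 (2016).

[15] D. Panchenko, Ann. Math. **177**, 383 (2013).

[16] D. Panchenko, Commun. Math. Phys. **313**, 781 (2012).

[17] E. Bolthausen and A.-S. Sznitman, Commun. Math. Phys. **197**, 247 (1998).
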